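\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\newtheorem*{TheoremC}{Theorem C}
\newtheorem*{CorollaryD}{Corollary D}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Claim}{Claim}
\newtheorem*{Conjecture*}{Conjecture}
\newtheorem*{Question*}{Question}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathcal L}
\newcommand{\m}{\mathbf m}
\newcommand{\sli}{\mathfrak{sl}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PGL}{PGL}
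\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Finite 2-groups with a prescribed odd number of real conjugacy classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every sufficiently large odd $r$ there are infinitely many finite 2-groups with exactly $r$ real conjugacy classes, and that for odd $r\le 175$ this happens precisely when $r$ is one of $25$, $109$, $121$, $125$, $141$, $143$, $159$, $175$. We also classify, in terms of 2-adic division algebras of odd square-free degree, the pro-2 groups with an odd number of real irreducible characters. A conjecture of Jaikin-Zapirain and Tent on 2-generated groups follows.
\end{abstract}

\maketitle

\section{Introduction}

A conjugacy class of a group is {\bf real} if it is closed under taking inverses. In a finite group the real classes are as numerous as the real-valued irreducible characters, and their number has the same parity as the number of all classes. For 2-groups it is a strong restriction to ask that this number be odd. Only three finite 2-groups have five real classes \cite{INS}, and those with seven have order at most $128$ \cite{ST}. J. Sangroniz expected this to be a general phenomenon \cite{ST}.

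\begin{Conjecture*}
For each odd $r$, the finite 2-groups with exactly $r$ real conjugacy classes have bounded order.
\end{Conjecture*}

A. Jaikin-Zapirain and J. Tent \cite{JT} proved the conjecture for $r\le 23$ and disproved it for $r=25$. We know of no later work on the problem. Taking direct products, one gets counterexamples for certain multiples of $25$, but this leaves open whether failure is the exception or the rule. Our first result shows that the conjecture holds for only finitely many $r$.

\begin{TheoremA}
For every sufficiently large odd number $r$ there are infinitely many finite 2-groups with exactly $r$ real conjugacy classes.
\end{TheoremA}

The conjecture does, however, remain true for a long stretch after $25$.

\begin{TheoremB}
Let $r\le 175$ be odd. There are infinitely many finite 2-groups with exactly $r$ real conjugacy classes if and only if
$$r\in\{25,\ 109,\ 121,\ 125,\ 141,\ 143,\ 159,\ 175\}.$$
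\end{TheoremB}

The bound implicit in Theorem A is computable but enormous, and we do not determine all the values between $177$ and this bound for which the conjecture holds.

As shown in \cite{JT}, infinite families of this kind come from infinite pro-2 groups with $r$ real irreducible characters. We classify these pro-2 groups for all odd $r$ at once. Let $D$ be a division algebra whose centre $F$ is a finite extension of $\Q_2$, and let $\m$ be the maximal ideal of its valuation ring. The {\bf degree} of $D$ is $\sqrt{\dim_FD}$. When it is odd,
$$S(D)=F^*(1+\m)/F^*$$
is the unique Sylow pro-2 subgroup of $\PGL_1(D)=D^*/F^*$. The example of \cite{JT} is $S(D)$ with $F=\Q_2$ and $D$ of degree $3$.

\begin{TheoremC}
A pro-2 group $P$ has a finite odd number of real irreducible characters if and only if it has a finite normal subgroup $K$ with an odd number of conjugacy classes such that
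$$P/K\cong S(D_1)\times\dots\times S(D_t)\qquad(t\ge0),$$
where each $D_i$ is a division algebra of odd square-free degree greater than $1$ over a finite extension of $\Q_2$.
\end{TheoremC}

This confirms Conjecture 1 of \cite{JT}.

\begin{CorollaryD}
For every odd $r$ there are only finitely many 2-generated finite 2-groups with exactly $r$ real conjugacy classes.
\end{CorollaryD}

Let us outline the proofs. Our main tool is an exact formula for the number of real characters of a pro-2 group, when this number is finite. For a torsion-free group it is the integral of $|\det(1+\Ad g)|_2^{-1}$. The formula shows that the number of real characters of $S(D)$ is congruent modulo $2$ to the M\"obius function of the degree of $D$. To obtain Theorem C we combine this with the inductive scheme of \cite{JT}, from which we use in an essential way a theorem on centralizers and an application of Kneser's classification \cite{Kn}. Theorem B is then reduced to a question about actions on finite 2-groups. For Theorem A we let a product of groups $S(D)$ act on a group of class two in such a way that the number of real characters of the semidirect product is a positional expansion, in the bases $4$ and $20$, whose digits can be chosen independently.

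\section{Preliminaries}

In this section we fix notation and state the results of \cite{JT} that we use, numbered as in arXiv:1611.09077.

For a profinite group $P$ we write $r(P)$ for the number of its real-valued continuous irreducible characters, and we call $P$ {\bf $\R$-finite} if $r(P)<\infty$. For a finite group $G$, $k(G)$ is the number of conjugacy classes. Haar measures have total mass $1$. If $P$ is a pro-2 group of finite rank, $\LL(P)$ is its Lie $\Q_2$-algebra, $\Ad$ is the adjoint representation, and $rad_f(P)$ is its largest finite normal subgroup.

\begin{Proposition}\label{basic}
Let $P$ be a pro-2 group.
\begin{enumerate}
\item $P$ is $\R$-finite if and only if it has finite rank and no $\Ad g$, $g\in P$, has the eigenvalue $-1$.
\item If $P$ is $\R$-finite, then so are its closed subgroups, and $rad_f(P)$ contains all real elements and all elements of finite order.
\item If $P$ is $\R$-finite and torsion-free, then $r(T)$ is even for every proper open subgroup $T$.
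\end{enumerate}
\end{Proposition}

\begin{proof}
For (1) and (2) see \cite[Lemma 4.2, Proposition 4.5 and Corollary 4.6]{JT}. In (3), $T$ has index $2$ in a subgroup of $P$, which has no non-trivial real elements by (2), so \cite[Corollary 3.2]{JT} applies.
\end{proof}

\begin{Theorem}[{\cite[Theorem 6.1]{JT}}]\label{centralizer}
Let $P$ be a torsion-free subgroup of index $2$ in a pro-2 group $Q$. If $r(P)$ is odd, then $r(C_P(a))$ is odd for some $a\in Q\setminus P$.
\end{Theorem}

We denote by $\sli_1(D)$ the Lie algebra of elements of $D$ of reduced trace zero.

\begin{Theorem}[{\cite[Corollary 5.3, Section 7 and Corollary 8.3]{JT}}]\label{kneser}
Let $P$ be a just infinite pro-2 group with $r(P)$ odd. Then $\LL=\LL(P)$ is semi-simple and $\Ad$ identifies $P$ with an open subgroup of $\Aut(\LL)$. If $P$ is a maximal pro-2 subgroup of $\Aut(\LL)$, then $\LL\cong\sli_1(D)$ for a division algebra $D$ of odd degree over a finite extension of $\Q_2$.
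\end{Theorem}

We shall also use that, for $D$ of degree greater than $1$ over a finite extension $F$ of $\Q_2$, the $F$-linear automorphisms of $\sli_1(D)$ form the group $\PGL_1(D)$ \cite[Proposition 8.1]{JT}. The next lemma is \cite[Theorem 9.1]{JT}, except that we keep track of generators.

\begin{Lemma}\label{limit}
There are infinitely many finite 2-groups $G$ with $r(G)=r$ if and only if there is an infinite pro-2 group $P$ with $r(P)=r$. If infinitely many of the groups $G$ are 2-generated, then $P$ can be chosen 2-generated.
\end{Lemma}

\begin{proof}
Given $P$, take its quotients by small open normal subgroups. Conversely, take an infinite family of groups $G$, and put $G_1=G$ and $G_{j+1}=[G_j,G]G_j^2$. By \cite[Lemma 2.7]{JT}, the ranks of these groups are bounded, and there is $j_0$, depending only on $r$, such that $r(G/G_j)=r$ for $j\ge j_0$. For each $j$ there are thus finitely many possibilities for $G/G_j$. A diagonal argument gives an inverse system of groups $H_j$, each occurring as $G/G_j$ for infinitely many $G$. Their orders increase strictly, because $G_j=G_{j+1}$ forces $G_j=1$. Take $P=\varprojlim H_j$.
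\end{proof}

Finally we record a variant of Burnside's lemma.

\begin{Lemma}\label{burnside}
Let a profinite group $U$ act continuously on a finite set $X$, and let $\iota$ be a permutation of $X$ commuting with $U$. The number of $\iota$-stable orbits is $\int_U|\{x\in X: x^g=\iota(x)\}|\,dg$.
\end{Lemma}

\begin{proof}
The set $\{g:x^g=\iota(x)\}$ has measure $1/|x^U|$ if the orbit $x^U$ is $\iota$-stable, and is empty otherwise.
\end{proof}

\section{Counting real characters of $\R$-finite pro-2 groups}

In this section we prove the integral formula and derive its consequences for parity.

Let $H$ be a torsion-free $\R$-finite pro-2 group. For $g\in H$ and $X\subseteq H$ open and closed, put
$$w(g)=|\det(1+\Ad g)|_2^{-1},\qquad \omega(X)=\int_Xw(g)\,dg.$$
By Proposition \ref{basic}(1), $w$ is a locally constant class function, and so it is bounded. If $L$ is any $H$-invariant lattice in $\LL(H)$, the theory of elementary divisors shows that for all large $k$ and all $g\in H$
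\begin{equation}\label{kernel}
|\{x\in L/2^kL: x^g=-x\}|=w(g).
\end{equation}

\begin{Theorem}\label{formula}
Let $P$ be an $\R$-finite pro-2 group, $K=rad_f(P)$ and $H=P/K$. Then
$$r(P)=\sum_{\chi\in\Irr(K)}\omega(\{g\in H:\chi^g=\bar\chi\}).$$
In particular $r(H)=\omega(H)$.
\end{Theorem}

\begin{proof}
Let $N$ be an open normal uniform subgroup of $P$ and $N_k=N^{2^k}$. Then $KN=K\times N$. We may identify $N$ with a lattice $L$ in $\LL(P)=\LL(H)$ so that conjugation becomes $\Ad$, inversion becomes $-1$, and the cosets of $N_k$ become those of $2^kL$ \cite[Section 4.3]{DDMS}. The closed set $P\setminus KN$ contains no real elements. By compactness, for large $k$ every real element of $G=P/N_k$ lies in $K\times N/N_k$. For large $k$ we also have $r(P)=r(G)$. Hence Lemma \ref{burnside}, applied to $G$ acting on itself, and (\ref{kernel}) give
$$r(P)=\int_P|\{y\in K:y^g=y^{-1}\}|\,w(gK)\,dg.$$
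The average of the first factor over a coset $gK$ is the sum of $|C_K(y)|/|K|$ over those $y$ for which $y^g$ is $K$-conjugate to $y^{-1}$. This is the number of classes $C$ of $K$ with $C^g=C^{-1}$. By Brauer's permutation lemma \cite[Theorem 6.32]{I}, it equals the number of $\chi\in\Irr(K)$ with $\chi^g=\bar\chi$.
\end{proof}

We call the sum of the terms indexed by a subset of $\Irr(K)$ the {\bf contribution} of that subset. The next corollary refines \cite[Theorem 5.1]{JT}.

\begin{Corollary}\label{parity}
Let $P$ be an $\R$-finite pro-2 group and $M$ a closed normal subgroup with $P/M$ torsion-free. Then $r(P)\equiv r(M)\,r(P/M)\pmod 2$.
\end{Corollary}

\begin{proof}
Suppose first that $M$ is finite, so that $M=K$ in the notation of the theorem. For an open subgroup $T$ of $H$ we have $r(T)=|H:T|\,\omega(T)$. Let $\chi\in\Irr(K)$ have stabilizer $T$. The orbit of $\chi$ contributes $0$ if it does not contain $\bar\chi$, and $r(T)$ if $\chi=\bar\chi$. In the remaining case it contributes $|H:T|\,\omega(T^*\setminus T)=2r(T^*)-r(T)$, where $T^*$ is the stabilizer of $\{\chi,\bar\chi\}$. By Proposition \ref{basic}(3), the contribution is even unless $\chi$ is real and invariant, when it is $r(H)$. The real invariant characters are the fixed points of a 2-group acting on $\Irr_r(K)$, the set of real irreducible characters of $K$. So their number has the parity of $r(K)$.

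In general, choose an open normal subgroup $N$ of $P$ such that $M\cap N$ lies in the kernels of all real irreducible characters of $P$ and of $M$, and apply the first case to $P/(M\cap N)$.
\end{proof}

\section{Real characters of the groups $S(D)$}

In this section we determine the parity of $r(S(D))$, and we compute this number in the cases needed later.

Let $F$ be a finite extension of $\Q_2$ with ramification index $e$ and residue field $\F_q$. Let $D$ be an $F$-central division algebra of odd degree $d>1$. We recall its structure from \cite[Sections 13 and 14]{Re}. Normalize the valuation by $v(D^*)=\Z$. Then $v(F^*)=d\Z$ and $v(2)=de$, and we extend $v$ from $F$ to an algebraic closure. The algebra $D$ is generated by a root of unity $\zeta$ of order $q^d-1$ and an element $\pi$ with $v(\pi)=1$ and $\pi^d\in F$. Conjugation by $\pi$ induces a generator of $\Gal(F(\zeta)/F)$. Put $U_i=F^*(1+\m^i)/F^*$. Then $U_1=S(D)$ is normal of odd index in $\PGL_1(D)$, and its Lie algebra is $\sli_1(D)\cong D/F$. The quotient $U_i/U_{i+1}$ is isomorphic to $\F_{q^d}$ if $d\nmid i$, and to $\F_{q^d}/\F_q$ otherwise.

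\begin{Proposition}\label{weights}
The group $S(D)$ is torsion-free and $\R$-finite, with trivial centre, and $r(S(D))\ge q^{(d-1)(e+1)}$. If $d=3$, then $w(g)=q^{2e+2\min(i,3e)}$ for $g\in U_i\setminus U_{i+1}$.
\end{Proposition}

\begin{proof}
Let $g\in1+\m$, and let $\lambda_1,\dots,\lambda_d$ be the roots of its reduced characteristic polynomial. As an $F$-linear map, $\Ad g$ has the eigenvalues $\lambda_a/\lambda_b$ ($a\ne b$), together with $1$ repeated $d-1$ times.

Let $\Lambda$ be the set of classes of the $\lambda_a$ modulo elements of valuation greater than $v(2)$. The absolute Galois group of $F$ is transitive on the roots, so $|\Lambda|$ divides $d$ and is odd. If $v(\lambda_a+\lambda_b)>v(2)$ for some $a,b$, then by transitivity $-1$ permutes $\Lambda$, and it does so without fixed points. This is impossible. Since $\lambda_a+\lambda_b=2\lambda_b+(\lambda_a-\lambda_b)$, we conclude that
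$$v(\lambda_a+\lambda_b)=\min(de,v(\lambda_a-\lambda_b)).$$
Thus $-1$ is not an eigenvalue of $\Ad g$. As $\Ad$ is faithful, $S(D)$ is $\R$-finite, has no involutions and has trivial centre. Moreover
$$\log_qw(g)=(d-1)e+\frac1d\sum_{a\ne b}\min(de,v(\lambda_a-\lambda_b)),$$
and $v(\lambda_a-\lambda_b)\ge1$ gives the lower bound.

Let $d=3$ and $g\in1+\m^i$, $g\notin F+\m^{i+1}$. Some Galois automorphism permutes the roots cyclically, so the three differences $\lambda_a-\lambda_b$ have a common valuation $j\ge i$. Then $v(g-\frac13(\lambda_1+\lambda_2+\lambda_3))\ge j$, whence $j=i$.
\end{proof}

When $d=3$ there are two algebras $D$ with centre $F$. They are opposite to each other and give isomorphic groups. For $d=3$ and $e=1$ we write $S_q=S(D)$, and we put $S=S_2$. In $S_q$ the function $w$ takes the values $q^4,q^6,q^8$ on $U_1\setminus U_2$, $U_2\setminus U_3$, $U_3$. Therefore every non-trivial coset of $U_2$ has $\omega$-measure $q$, and $r(S_q)=q^4+q^3+q^2-q-1$. In particular
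\begin{equation}\label{values}
r(S)=25,\qquad r(S_4)=331,\qquad r(S_8)=4663,
\end{equation}
the first value being \cite[Theorem 8.5]{JT}. For $(d,q,e)=(3,2,2)$, the layers $U_i\setminus U_{i+1}$ with $i\le5$ and the subgroup $U_6$ give
\begin{equation}\label{ramified}
r(S(D))=56+28+12+14+7+4=121.
\end{equation}

The proof of the next theorem uses descent to centralizers, a standard technique for tame division algebras (see \cite{CH}).

\begin{Theorem}\label{moebius}
The number $r(S(D))$ is odd if and only if $d$ is square-free.
\end{Theorem}

\begin{proof}
Let $L_j$ be the image of $\m^j$ in $D/F$. For $m\ge1$ let $h_m(D)$ be the number of orbits of $1+\m$ on $L_1/L_{md+1}$. We allow $d=1$ here, in which case $h_m(D)=1$. Since $2^kL_1=L_{ked+1}$, Lemma \ref{burnside} and (\ref{kernel}) show that for large $k$ exactly $r(S(D))$ of the $h_{ke}(D)$ orbits are stable under $-1$. So it suffices to prove, by induction on $d$, that $h_m(D)\equiv\mu(d)\pmod2$ for all $m$, where $\mu$ is the M\"obius function.

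Let $d>1$ and $n=md+1$. The $q^{d-1}$ elements of $L_{md}/L_n$ are fixed, and they account for an even number of orbits. Every other element has a non-zero leading term in $L_i/L_{i+1}$ for some $i<md$, and this term is constant on orbits. Fix a leading term, and represent it by $c=u\pi^i\notin F$ with $u\in\la\zeta\ra$. Let $E=F(c)$, and let $C$ be the centralizer of $E$ in $D$, a division algebra with centre $E$ of degree $d/[E:F]$. Put $C_j=C\cap\m^j$ and $E_j=E\cap\m^j$.

\begin{Claim}
The orbits with leading term $c$ are in bijection with the orbits of $1+C_1$ on $(C_{i+1}+F)/(C_n+F)$.
\end{Claim}

\begin{proof}
Conjugation by $c$ has odd order, because $\la\zeta,\pi\ra F^*/F^*$ has odd order. Averaging over its powers gives a projection $p:D\to C$ of $C$-bimodules that preserves each $\m^j$. Let $C'$ be its kernel. Then $b\mapsto cb-bc$ maps $C'\cap\m^{j-i}$ onto $C'\cap\m^j$.

Let $x\in c+\m^{i+1}$ have $C'$-component $z\in\m^j$, with $j>i$. Choose $b\in C'\cap\m^{j-i}$ with $cb-bc=-z$. Then $(1+b)^{-1}x(1+b)\equiv x-z\pmod{\m^{j+1}}$. Repeating this step, we conjugate $x$ into $c+C_{i+1}+\m^n$.

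Next suppose that $x,x'\in c+C_{i+1}$ satisfy $xg\equiv g(x'+f)\pmod{\m^n}$ for some $g\in1+\m$ and $f\in F$. Applying $p$, we get the same congruence with $p(g)\in1+C_1$ in place of $g$. It remains to subtract $c$, which is central in $C$.
\end{proof}

The reduced trace of $C$, divided by the odd degree of $C$, is a conjugation-invariant projection onto $E$ that preserves the filtration. So the module in the claim is the direct sum of
$$A=(E_{i+1}+F)/(E_n+F)\qquad\text{and}\qquad B=(C_{i+1}+E)/(C_n+E),$$
and the action on $A$ is trivial. Thus the number of orbits is even unless $A=0$, that is, unless $E_j\subseteq F+E_{j+1}$ whenever $i<j\le md$. For $j=md$ this says that $E/F$ is totally ramified, say of degree $t>1$. Then $i\in v(E^*)=(d/t)\Z$, and the remaining conditions say that $i=md-d/t$. In this situation $v(C^*)=\Z$, as $C$ has degree $d/t$. Multiplication by $c^{-1}$ then shows that there are $h_1(C)\equiv\mu(d/t)$ orbits on $B$.

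Finally, fix a divisor $t>1$ of $d$ and put $i=md-d/t$. The leading terms of level $i$ correspond bijectively to the elements $u\in\la\zeta\ra$. Conjugation by $\pi^i$ has order $t$ on $F(\zeta)$, so $c^t\in N(u)F^*$, where $N$ is the norm to the fixed field. If $N(u)\in F$, then $[E:F]\le t$, and the value of $v(c)$ forces $E/F$ to be totally ramified of degree $t$. Otherwise $E$ contains a root of unity of odd order outside $F$, and $E/F$ is not totally ramified. The $u$ with $N(u)\in F$ form a subgroup of $\la\zeta\ra$, so their number is odd. Altogether
$$h_m(D)\equiv\sum_{t\mid d,\ t>1}\mu(d/t)=-\mu(d)\pmod 2.\qedhere$$
\end{proof}

\section{Proof of Theorem C}

In this section we first identify the Lie algebra of a pro-2 group with an odd number of real characters, and then the group itself. We call a Lie $\Q_2$-algebra {\bf admissible} if it is a possibly empty direct sum of algebras $\sli_1(D_i)$, where each $D_i$ has odd degree greater than $1$ over a finite extension $F_i$ of $\Q_2$. The centroid of this sum is $\prod F_i$. For centroids we refer to \cite[Chapter X]{Ja}.

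\begin{Lemma}\label{involution}
Let $\LL$ be a semi-simple Lie $\Q_2$-algebra and $a$ an automorphism with $a^2=1$. If the fixed subalgebra $\LL^a$ is admissible, then so is $\LL$.
\end{Lemma}

\begin{proof}
We may assume that $a\ne1$ and that $a$ is transitive on the simple ideals. If there are two of them, both are isomorphic to $\LL^a$. So let $\LL$ be simple, with centroid $F$.

If $a$ acts non-trivially on $F$, with fixed field $F_0$, then $\LL=\LL^a\otimes_{F_0}F$. Hence $\LL^a=\sli_1(D)$ for an $F_0$-central $D$ of odd degree, and $\LL=\sli_1(D\otimes_{F_0}F)$. Here $D\otimes_{F_0}F$ is a division algebra, because $[F:F_0]=2$.

If $a$ is $F$-linear, we extend scalars from $F$ to $\mathbb C$. We obtain an involution of a complex simple Lie algebra whose fixed algebra is a sum of algebras of types $A_{2k}$, $k\ge1$. This contradicts Cartan's classification of involutions \cite[Chapter X]{He}, by which the fixed algebra always has a non-zero centre or an ideal of one of the types $A_{2k-1}$, $B_k$, $C_k$, $D_k$, $E_7$, $F_4$.
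\end{proof}

\begin{Lemma}\label{embed}
A torsion-free $\R$-finite pro-2 group $P$ with admissible Lie algebra $\LL=\bigoplus\sli_1(D_i)$ is isomorphic to an open subgroup of $\prod S(D_i)$.
\end{Lemma}

\begin{proof}
As $\LL$ is semi-simple, $\Ad$ has finite, hence trivial, kernel and open image in $\Aut(\LL)$. Suppose that $P$ acts non-trivially on the centroid $Z=\prod F_i$. Then some $h\in P$ acts on $Z$ as an involution. The map $h^2$ acts on each $\sli_1(D_i)$ as conjugation by an element of $D_i^*$, and so it fixes the elements of trace zero in some maximal subfield. Hence the fixed space $\mathcal E$ of $h^2$ is a faithful $Z$-module. Since $h$ is semi-linear but not $Z$-linear, it acts non-trivially on $\mathcal E$. It therefore has the eigenvalue $-1$, contrary to Proposition \ref{basic}(1). Thus $P\le\prod\PGL_1(D_i)$, and $\prod S(D_i)$ is a normal subgroup of odd index in this group.
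\end{proof}

\begin{Theorem}\label{torsionfree}
Let $P$ be a torsion-free pro-2 group with $r(P)$ odd. Then $P\cong\prod S(D_i)$, where the $D_i$ have odd square-free degrees greater than $1$.
\end{Theorem}

\begin{proof}
It is enough to show that $\LL=\LL(P)$ is admissible. Indeed, $P$ is then open in $\prod S(D_i)$ by Lemma \ref{embed}, it is the whole product by Proposition \ref{basic}(3), and the degrees are square-free by Theorem \ref{moebius}.

We use induction on $\dim\LL$, and we may assume $P\ne1$. Let $P/M$ be a just infinite quotient of $P$. It is $\R$-finite and has no non-trivial finite normal subgroup, so it is torsion-free. By Corollary \ref{parity}, $r(M)$ and $r(P/M)$ are odd. If $M\ne1$, then $\LL(M)$ and $\LL(P/M)$ are admissible by induction. Both being semi-simple, $\LL$ is their direct sum.

Now let $P$ be just infinite. By Theorem \ref{kneser} we may assume that $P$ is an open pro-2 subgroup of $\Aut(\LL)$ which is not maximal. It then has index $2$ in some $Q\le\Aut(\LL)$. By Theorem \ref{centralizer} there is $a\in Q\setminus P$ with $r(C_P(a))$ odd. The Lie algebra of $C_P(a)$ is $\LL^a\ne\LL$. By induction $C_P(a)$ is a product of groups $S(D_i)$, so $\LL^a$ is admissible and $C_P(a)$ has trivial centre. This centre contains $a^2$. Hence $a^2=1$, and Lemma \ref{involution} applies.
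\end{proof}

\begin{proof}[Proof of Theorem C]
If $r(P)$ is odd and $K=rad_f(P)$, then $k(K)$ and $r(P/K)$ are odd by Corollary \ref{parity}, and we apply Theorem \ref{torsionfree}. Conversely, a group as in the statement is $\R$-finite by Propositions \ref{basic}(1) and \ref{weights}. Then $r(P)$ is odd by Corollary \ref{parity} and Theorem \ref{moebius}.
\end{proof}

\begin{proof}[Proof of Corollary D]
By Theorem C, an infinite pro-2 group with an odd number of real characters maps onto some $S(D)$. So it maps onto $U_1/U_2$, which is elementary abelian of order $q^d\ge8$. It is therefore not 2-generated, and Lemma \ref{limit} finishes the proof.
\end{proof}

\section{Proof of Theorem B}

In this section we study the extensions of a finite 2-group by $S$. We begin with the top layers of $S$.

\begin{Lemma}\label{top}
The following holds.
\begin{enumerate}
\item The lower central series of $S$ is $(U_i)_{i\ge1}$.
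\item If $T$ is an open subgroup with $|S:TU_2|\le2$, then $TU_3=TU_2$.
\item Neither $C_4$ nor $D_8$ is a quotient of $S$, but the central product $C_4\circ D_8$ is.
\end{enumerate}
\end{Lemma}

\begin{proof}
We may assume $\pi\zeta\pi^{-1}=\zeta^2$. In $U_{i+1}/U_{i+2}$, the commutators of $1+\pi$ with the elements $1+b\pi^i$ are represented by $b^2+b$, so they give all elements of $\F_8$ of trace zero. These fill $U_{i+1}/U_{i+2}$ if $3\mid i+1$. Otherwise $\zeta$ acts irreducibly on this quotient. In both cases $[U_1,U_i]U_{i+2}=U_{i+1}$, and (1) follows.

The squaring map $U_1/U_2\to U_2/U_3$ is $t\mapsto t^3$ on $\F_8$. In (2), the image of $T$ in $U_1/U_2$ contains three non-zero elements $a,b,a+b$. Their cubes are distinct and non-zero, with sum $ab(a+b)\ne0$. So they span $U_2/U_3$.

By (1), the abelianization of $S$ has exponent $2$. If $S$ mapped onto $D_8$, the preimage of a non-normal subgroup would contain $U_3$ and contradict (2). Finally, $S/U_3$ has a quotient of order $16$ whose squaring map is the quadratic form $\tr(t^3)$. The associated bilinear form has radical $\F_2$, and $\tr(1)=1$. Hence this quotient is $C_4\circ D_8$.
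\end{proof}

\begin{Lemma}\label{orbits}
Let $K$ be a finite normal subgroup of a pro-2 group $P$ with $P/K=S$. An invariant real character of $K$ contributes $25$ to $r(P)$. An orbit of length two contributes $34$ if its members are real, and $16$ if they are complex conjugates of each other. Every orbit contributes $0$, $16$, $25$, $34$ or at least $40$.
\end{Lemma}

\begin{proof}
A subgroup of index $2$ in $S$ has measure $17$ and its complement has measure $8$. This gives the values for orbits of length one and two. On $S$ we have $w=16\cdot1_{U_1}+48\cdot1_{U_2}+192\cdot1_{U_3}$, and $|S:U_2|=8$, $|S:U_3|=64$. By Lemma \ref{burnside}, an orbit $O$ with stabilizer $T$ contributes
\begin{equation}\label{contribution}
16n_1+6n_2+3n_3,
\end{equation}
where $n_i$ is the number of $U_i$-orbits in $O$ that are closed under complex conjugation. Each $n_i$ is $0$ or $|S:TU_i|$, and $n_i=0$ implies $n_{i+1}=0$. If $n_2=0$ we get $0$ or $16$. If $n_2\in\{1,2\}$, then $n_3=n_2$ by Lemma \ref{top}(2), and we get $25$ or $34$. If $n_2\ge4$ we get at least $40$.
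\end{proof}

\begin{proof}[Proof of Theorem B]
By Lemma \ref{limit} we must find the odd values $r(P)\le175$ for infinite pro-2 groups $P$.

\emph{The eight values occur.} For $25$ and $121$ see (\ref{values}) and (\ref{ramified}). The direct products $D_8\times S$ and $D_{16}\times S$ give $125$ and $175$, where $D_n$ is dihedral of order $n$. The other examples are semidirect products $K\rtimes S$, and we evaluate them by Lemma \ref{orbits}.

Let $S$ act on $D_8$ or $D_{16}$ through an automorphism of order $2$ that interchanges the two classes of non-central involutions. This interchanges two linear characters and fixes the remaining characters, and we obtain $109$ and $159$. Let $S$ act on the semidihedral group $SD_{16}$ through the involution that inverts the cyclic maximal subgroup and fixes an involution outside it. This fixes the five real characters and interchanges the other two, and we obtain $141$.

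The group $\Aut(D_{16})$ is the group of affine maps of $\Z/8\Z$, acting on the eight reflections. The maps $t\mapsto1-t$ and $t\mapsto t+2$ generate a $D_8$. The map $t\mapsto5t+2$ commutes with both and has square $t\mapsto t+4$. So the three generate $C_4\circ D_8$, through which $S$ can act by Lemma \ref{top}(3). This action interchanges two linear characters, and also the two faithful ones. We obtain $3\cdot25+2\cdot34=143$.

\emph{No other value occurs.} Let $P$ be infinite with $r(P)\le175$ odd, and let $K$ and $H=P/K$ be as in Theorem C. By Proposition \ref{weights}, $r(S(D))\ge256$ unless $d=3$, $q=2$ and $e\le2$. As $r(H)\le175$, either $H=S$ or $r(H)=121$. We may therefore assume $K\ne1$.

The number of $P$-invariant real irreducible characters of $K$ is odd, while the linear ones among them form a non-trivial 2-group. So there is an odd number of non-linear ones. In particular $r(P)\ge3r(H)$, and $H=S$.

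Suppose that $K$ needs three or more generators. Then $\Hom(K,\{\pm1\})$ has an $S$-submodule $M$ of order $8$. The Sylow 2-subgroups of $\GL_3(2)$ are dihedral of order $8$. By Lemma \ref{top}(3), the image of $S$ in $\GL(M)$ is elementary abelian of order at most $4$. Hence every element of $S$ fixes at least four members of $M$, and the kernel of the action has measure at least $13$. Thus $M$ contributes at least $4\cdot25+4\cdot13=152$. Adding a non-linear invariant real character, we get $r(P)\ge177$, a contradiction. So $K$ is 2-generated and non-abelian, and its four real linear characters contribute $84$ or $100$.

If $K$ is $D_8$ or $Q_8$, it follows that $r(P)\in\{109,125\}$. If $K=SD_{16}$, all five real characters are invariant and $r(P)\in\{125,141\}$.

\begin{Claim}
In every other case, $K$ has a $P$-invariant set of two non-linear real irreducible characters.
\end{Claim}

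\begin{proof}
First, $K$ is not powerful. Indeed, a group with a faithful real irreducible character has centre of order at most $2$. In a powerful group $G$ of exponent $2^{k+1}\ge4$ we have $[G^{2^{k-1}},G]\le G^{2^{k+1}}=1$ \cite[Theorem 2.7]{DDMS}, so the centre contains an element of order $4$. Thus the real irreducible characters of a powerful 2-group are linear.

Hence $K$ has a quotient of exponent $4$ with derived subgroup of order $2$. The Frattini subgroup of that quotient is central of exponent $2$, so $\bar K=K/\Phi(K)^2[\Phi(K),K]$ is non-abelian. Squaring identifies the dual of $\Phi(\bar K)$ with a space of quadratic forms on $K/\Phi(K)=\F_2^2$. Half of these forms are non-degenerate, and each of them gives one real character of degree $2$. If there are two, we are done. If there are four, exactly one of the forms is anisotropic, and the other three include an invariant pair.

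If there is one, then $|\bar K|=8$ and $|K:K'|=4$. So $K$ is dihedral, semidihedral or generalized quaternion \cite[III.11.9]{Hu}. Having excluded three groups, we see that $K/\gamma_4(K)$ is $D_{16}$ or $Q_{16}$, and we take its two faithful characters.
\end{proof}

This pair contributes $34$ or $50$. By parity there is an invariant non-linear real character outside the pair, and it contributes $25$. The characters found so far contribute $143$, $159$ or $175$. The remaining contribution is even and at most $32$, so it is $0$, $16$ or $32$ by Lemma \ref{orbits}. Hence $r(P)\in\{143,159,175\}$.
\end{proof}

\section{Proof of Theorem A}

In this section we construct the groups of Theorem A as quotients of semidirect products $K\rtimes H$, with $K$ of class two.

Let $H$ be an infinite torsion-free $\R$-finite pro-2 group and $R=r(H)$. A function $H\to\F_2$ is {\bf affine} if it is the sum of a continuous homomorphism and a constant. Let $\Omega_k(H)$ be the set of numbers $\omega(X)$, where $X$ is the set of common zeros of $k$ affine functions. These sets increase with $k$ and stabilize, because $H$ is finitely generated. We denote their union by $\Omega(H)$. Since $w$ is multiplicative on direct products, $\Omega(H_1\times H_2)$ contains all products of an element of $\Omega(H_1)$ and an element of $\Omega(H_2)$.

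\begin{Lemma}\label{quadratic}
Let $V$ and $Z$ be finite $\F_2$-spaces, $Q:V\to Z$ a quadratic map and $g\mapsto\phi_g$ a continuous homomorphism $H\to\Hom(V,Z)$. For $\lambda\in Z^*$ let $V_\lambda$ be the radical of the bilinear form associated with $\lambda\circ Q$. Then there is an infinite pro-2 group $P$ with
$$r(P)=\sum_{\lambda\in Z^*}|V_\lambda|\;\omega(\{g\in H:\lambda\circ(Q+\phi_g)\text{ vanishes on }V_\lambda\}).$$
\end{Lemma}

\begin{proof}
Let $K$ be the central extension with kernel $Z$, quotient $V$ and squaring map $Q$. Let $H$ act on $K$ by $x^g=x\,\phi_g(xZ)$, and put $P=K\rtimes H$. This group is $\R$-finite by Proposition \ref{basic}(1). The preimage $K_\lambda$ of $V_\lambda$ is the centre of $K$ modulo $\ker\lambda$. As $K$ has class at most two, the irreducible characters $\chi$ of $K$ over $(-1)^\lambda$ correspond bijectively to the $|V_\lambda|$ linear characters $\theta$ of $K_\lambda$ extending $(-1)^\lambda$. We have $\chi^g=\bar\chi$ if and only if $\theta^g\theta=1$. For $x\in K_\lambda$,
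$$\theta(x^g)\theta(x)=\theta(x^2\phi_g(xZ))=(-1)^{\lambda(Q(xZ)+\phi_g(xZ))}.$$
Now apply Theorem \ref{formula}.
\end{proof}

\begin{Proposition}\label{digits}
Let $a_0=R$ and $a_j=b_ja_{j-1}+\delta_j$ for $1\le j\le n$, where $b_j\in\{4,20\}$ and $\delta_j\in\Omega_{n+3-j}(H)$. Then there is an infinite pro-2 group $P$ with $r(P)=16a_n+R$.
\end{Proposition}

\begin{proof}
Let $J=\{k:b_k=20\}$. Write $\delta_j$ as the measure of the set of common zeros of affine functions $f_{j,i}$, $j<i\le n+3$. Let $V$ be a direct sum of planes with coordinates $(x_i,y_i)$ for $1\le i\le n+2$ and $(u_k,v_k)$ for $k\in J$. Let $Z^*$ have coordinates $\alpha_1,\dots,\alpha_{n+1}$ and $\beta_k$, $k\in J$. We use the abbreviations $\alpha_{n+2}=\alpha_{n+1}$ and $y_{n+3}=x_{n+2}$. Define $Q$ and $\phi$ by
\begin{multline*}
\lambda\circ(Q+\phi_g)=\sum_{i=1}^{n+2}\alpha_ix_iy_i+\sum_{i=1}^n\alpha_{i+1}x_i+\sum_{k\in J}(\beta_ku_kv_k+\alpha_ku_k)\\
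+\sum_{j=1}^n(\alpha_j+\alpha_{j+1})\sum_{i=j+1}^{n+3}f_{j,i}(g)\,y_i .
\end{multline*}
This is legitimate: the right side is linear in $\lambda$, linear forms are quadratic forms over $\F_2$, and the $f_{j,i}$ are affine.

The radical $V_\lambda$ is the sum of the planes with $\alpha_i=0$ and those with $\beta_k=0$. The function above is linear on $V_\lambda$. The coefficients of $x_1,\dots,x_n$ show that it cannot vanish there unless $\alpha_i=0$ implies $\alpha_{i+1}=0$. So only the vectors
$$\alpha=(\underbrace{1,\dots,1}_j,0,\dots,0),\qquad 0\le j\le n+1,$$
matter in Lemma \ref{quadratic}. Fix one of them. For $k\in J$ with $k\le j$, the coefficient of $u_k$ forces $\beta_k=1$. For $k\in J$ with $k>j$, both values of $\beta_k$ are allowed, and together they give a factor $4+1=5$.

If $1\le j\le n$, only the $j$th term of the last sum survives. The remaining conditions on $g$ are then $f_{j,i}(g)=0$ for $j<i\le n+3$. If $j=0$ or $j=n+1$ there is no condition on $g$. Writing $\delta_0=R$, we obtain
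$$r(P)=R+\sum_{j=0}^n4^{n+2-j}\,5^{|\{k\in J:k>j\}|}\,\delta_j=R+16a_n.\qedhere$$
\end{proof}

Next we choose $H$ so that there are enough digits.

\begin{Lemma}\label{choice}
For each odd residue class modulo $16$ there are a group $H$ with $R=r(H)$ in that class, and an integer $s\ge0$, such that $\Omega(H)\subseteq\Z$ and the following holds.
\begin{enumerate}
\item The set $\mathcal D=\{\delta\in\Z:2^s\delta\in\Omega(H)\}$ contains $0,1,2,11$ and meets every class modulo $20$.
\item For $0\le t<s$, $\Omega(H)$ meets every class $2^tc$ modulo $2^{t+3}$ with $c$ odd.
\item $\Omega_3(H)$ meets every class modulo $4$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Take $H=S^5\times H'$ with $H'=S^i\times S_4^j\times S_8^k$ and $i,j,k\in\{0,1\}$. By (\ref{values}), $R\equiv9^{1+i}11^j7^k\pmod{16}$, and this runs over all eight odd classes. Affine functions on $S_q$ are constant on the cosets of $U_2$, which have integral measure, so $\Omega(H)\subseteq\Z$. A non-trivial coset has measure $q$. Hence $\Omega(H')$ contains the odd number $r(H')$ and the number $2^{s'}$, where $s'=i+2j+3k\le6$. Put $s=5+s'$.

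In $S/U_2=\F_2^3$ the origin has measure $11$ and every other point has measure $2$. Therefore
$$\Omega_3(S)=\{0,2,4,8,11,13,17,25\}.$$
Multiplying by $R/25$, we get (3).

Let $c$ be a product of at most three of the numbers $11,13,17,25$, with repetitions allowed. Using $2$, $4$ or $8$ in the remaining factors $S$, we find $32c$ and $64c$ in $\Omega(S^5)$. So $c,2c\in\mathcal D$. In the same way $0,4,8,16,32\in\mathcal D$. The values $c=1$, $143$, $25$, $187$, $169$, $11$, $13$, $275$, $17$, $1859$ represent all odd classes modulo $20$, and (1) follows.

Finally, $\Omega(S^3)$ has elements of each 2-adic valuation from $0$ to $9$. So $\Omega(S^3\times H')$ has elements of each valuation from $0$ to $9+s'$. The elements $625,275,325,143$ of $\Omega(S^2)$ represent all odd classes modulo $8$, and this proves (2).
\end{proof}

\begin{proof}[Proof of Theorem A]
\setcounter{Claim}{0}
It is enough to treat one odd class modulo $16$. Take $H$, $R$, $s$ and $\mathcal D$ as in Lemma \ref{choice}. Let $\mathcal A$ be the smallest set that contains $R$ and is closed under $a\mapsto4a+\delta$ and $a\mapsto20a+\delta$ for all $\delta\in\Omega(H)$. Intervals below are intervals of integers.

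\begin{Claim}
$\mathcal A$ contains all large multiples of $2^s$.
\end{Claim}

\begin{proof}
Let $\mathcal B=\{m\in\Z:2^sm\in\mathcal A\}$. This set is non-empty, since $4^sR\in\mathcal A$. It is closed under $m\mapsto bm+\delta$ for $b\in\{4,20\}$ and $\delta\in\mathcal D$. The digits $0,1,2$ give three consecutive integers in $\mathcal B$. If $[A,B]\subseteq\mathcal B$, the digits $0,1,2,11$ give $[4A+8,4B+3]\subseteq\mathcal B$. So an interval with $\ell$ elements produces one with $4\ell-8$ elements. Starting from $\ell=3$, we get arbitrarily long intervals in $\mathcal B$.

Let $M=\max\mathcal D$. Since $\mathcal D$ meets every class modulo $20$, $[A,B]\subseteq\mathcal B$ implies $[bA+M,bB]\subseteq\mathcal B$ for $b=4$ and $b=20$. Choose $A<B$ with $[A-M,B]\subseteq\mathcal B$. By induction, $[xA-M,xB]\subseteq\mathcal B$ for every $x=4^i20^j$ with $i,j\ge0$. As $\log20/\log4$ is irrational, the ratio of consecutive numbers of this form tends to $1$. So from some point on it is less than $B/A$, and the intervals $[xA,xB]$ cover all large integers.
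\end{proof}

\begin{Claim}
$\mathcal A$ contains all large integers.
\end{Claim}

\begin{proof}
Suppose that $\mathcal A$ contains all large multiples of $2^{t+1}$, where $0\le t<s$. Then $4\mathcal A$ contains all large multiples of $2^{t+3}$. By Lemma \ref{choice}(2), $\mathcal A$ contains all large odd multiples of $2^t$ as well. The claim follows by descending induction on $t$.
\end{proof}

Choose $\ell$ with $\Omega_\ell(H)=\Omega(H)$, and let $r\equiv R\pmod{16}$ be large. By Lemma \ref{choice}(3), we can apply to $(r-R)/16$ a sequence of $\ell$ steps $a\mapsto(a-\delta)/4$, with $\delta\in\Omega_3(H)$, without leaving the integers. The result is still large, so it lies in $\mathcal A$. Thus $(r-R)/16=a_n$ for a sequence $a_0=R$, $a_j=b_ja_{j-1}+\delta_j$, in which the last $\ell$ digits lie in $\Omega_3(H)$ and the others in $\Omega_\ell(H)$. Proposition \ref{digits} provides an infinite pro-2 group with exactly $r$ real irreducible characters, and Lemma \ref{limit} completes the proof.
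\end{proof}

\section{Further comments}

By Theorem A, the odd numbers for which Sangroniz's conjecture holds form a finite set, and Theorem B lists the $80$ members of this set up to $175$. The proof of Theorem A is effective. Its last claim but one depends on very close approximations between powers of $4$ and of $20$, however, and we expect the resulting bound to be far from the truth.

\begin{Question*}
What is the largest odd $r$ for which only finitely many finite 2-groups have exactly $r$ real conjugacy classes?
\end{Question*}

Theorems C and \ref{formula} turn this into a question about outer actions of the groups $\prod S(D_i)$ on finite 2-groups with an odd number of classes. For small $r$ only the group $S$ is involved, and the count is given by (\ref{contribution}). The first value that we leave undecided is $r=177$.

\end{document}
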